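# Weighted diversity of intersecting families beyond the Fano plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $C$-weighted diversity of a family $\mathcal F$ with maximum degree $\Delta(\mathcal F)$ is $|\mathcal F|-C\Delta(\mathcal F)$. Magnan, Palmer and Wood determined its maximum over intersecting families $\mathcal F\subseteq\binom{[n]}k$ for $C<7/3$ and $n$ sufficiently large. They conjectured that the projective plane of order 3 gives the maximum for $7/3\le C<13/4$. We prove this conjecture, with the exact value and all extremal families. Our theorem covers the whole interval $3/2\le C<13/4$ with $n$ linear in $k$, which also answers a question of Frankl and Wang. It covers a further interval of $C$ for every larger order of a projective plane.

## 1. Introduction

Write $d_C(\mathcal F)=|\mathcal F|-C\Delta(\mathcal F)$ and $t_+=\max(t,0)$. We maximize $d_C$ over intersecting families $\mathcal F\subseteq\binom{[n]}k$.

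### Previous results

The case $C=1$ is ordinary diversity; see [9, 7, 4] and the recent preprint [11]. For $C>1$, the best results known to us are the following.

* Magnan, Palmer and Wood [10] found the maximum for $1<C<7/3$, with a threshold on $n$ that is superexponential in $k$. Their main theorem treats $3/2\le C<7/3$, where the answer comes from the Fano plane.
* For $7/3\le C<13/4$, they sketched a proof that the maximum has order $n^{k-4}$. They conjectured that the extremal families come from the plane of order 3, with value approximately $(13-4C)\binom{n-13}{k-4}$. For larger $C$ they gave bounds on the order of magnitude.
* Frankl and Wang [5] proved that the maximum is $(3-2C)\binom{n-3}{k-2}$ for $1<C<3/2$ and $n\ge 42k/(3-2C)$. They asked whether a linear threshold also suffices for $3/2\le C<7/3$.

Projective planes also arise in the related problem of maximizing $|\mathcal F|$ subject to $\Delta(\mathcal F)\le c|\mathcal F|$; see [3, 8].

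### New results

Let $q\ge2$ be the order of a projective plane. Put
$$r=q+1,\qquad v=q^2+q+1,\qquad c_2=\tfrac32,\quad c_3=\tfrac73,\quad c_q=q\ \ (q\ge4).$$
For a plane $\Pi$ of order $q$ with point set $X\subseteq[n]$, define
$$\mathcal A_\Pi=\Big\{F\in\tbinom{[n]}k: F\cap X\text{ is a line}\Big\},$$
$$\mathcal A_\Pi^+=\Big\{F\in\tbinom{[n]}k: F\text{ contains a line and }|F\cap X|\le r+1\Big\}.$$
Let $\mathcal D$ be the unique $(6,3,2)$-design: ten triples on six points, covering every pair twice.

**Theorem 1.** There is a constant $K_q$ with the following property. Let $c_q\le C<v/r$, $k\ge r$ and $n\ge K_qk/(v-rC)$. Then the maximum of $d_C$ over intersecting families in $\binom{[n]}k$ is
$$M=(v-rC)\binom{n-v}{k-r}+q^2\big(v-(r+1)C\big)_+\binom{n-v}{k-r-1}.$$
The extremal families are exactly the following, where $\Pi$ is any plane of order $q$:

* $\mathcal A_\Pi^+$, if $C<v/(r+1)$;
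* $\mathcal A_\Pi$, if $C>v/(r+1)$;
* the families between $\mathcal A_\Pi$ and $\mathcal A_\Pi^+$ in which all points of $\Pi$ have equal degree, if $C=v/(r+1)$;
* in addition, the copies of $\mathcal D$, if $(q,k,C)=(2,3,3/2)$.

The case $q=3$ proves the conjecture of [10]. For $7/3\le C<13/4$ the maximum is
$$(13-4C)\binom{n-13}{k-4}+(117-45C)_+\binom{n-13}{k-5},$$
and the extremal family changes at $C=13/5$.

The case $q=2$ answers the question of [5]. It also supplies the extremal family $\mathcal D$, which is missing from the statement in [10]. For $q=2,3$, the order $k/(v-rC)$ of the threshold is best possible (Section 5).

The main work is a finite inequality. A *weighted $r$-graph* is a finite family $H$ of $r$-sets with weights $w:H\to[0,1]$. Its total weight is $W$, and its maximum weighted degree is $\Delta$.

**Theorem 2.** Let $H$ be an intersecting weighted $r$-graph.

(a) If $r=3$ and $H$ is neither the Fano plane nor $\mathcal D$, then $2W-3\Delta<5$.

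(b) If $r=4$ and $H$ is not the projective plane of order 3, then $3W-7\Delta<11$.

We use Füredi's theorem on fractional matchings.

**Theorem F** (Füredi [2]). Let $r\ge3$. If an intersecting $r$-graph is not a projective plane of order $r-1$, then $W\le(r-1)\Delta$ for all nonnegative weights.

We deduce Theorem 1 by junta approximation followed by a cross-intersection estimate. This is the strategy Kupavskii [7] used for $C=1$.

**Notation.** For a vertex set $S$, let $d(S)$ be the weight of the edges containing $S$, and $e(S)$ the weight of the edges disjoint from $S$. Let $\Lambda$ be the maximum of $d$ over pairs. Since weights are at most 1, a set with $d(S)>j$ lies in more than $j$ edges. A *cover* is a set meeting every edge. The path and the cycle on $i$ vertices are $P_i$ and $C_i$, and we ignore isolated vertices.

The design $\mathcal D$ contains exactly one triple from each complementary pair, and each pair of points meets only eight of its triples. Hence its only covers of size at most 3 are its own triples.

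## 2. Proof of Theorem 2(a)

Suppose that $H$ is not the Fano plane and $2W-3\Delta\ge5$. Scale the weights down so that equality holds. By Theorem F, $\theta:=2\Delta-W\ge0$. Then $\Delta=5+2\theta$ and $W=10+3\theta$.

Every pair $Q$ has $e(Q)\ge d(Q)-\theta$. If $d(Q)>2$, then every edge disjoint from $Q$ contains three prescribed vertices, so $e(Q)\le1$. Thus $\Lambda\le\max(2,\theta+1)<\Delta/2$.

Let $x$ have degree $\Delta$, and let $G=\{yz:xyz\in H\}$. The graph $G$ has at least five edges and no cover of size 2. The edges of $H$ avoiding $x$ have weight $5+\theta$, so they give at least five covers of $G$ of size 3.

Suppose some $y$ has at least three neighbours in $G$. At most one of these covers avoids $y$. So $G-y$ has at least four covers of size 2 and none of size 1. A vertex of degree at least 2 in $G-y$ would allow at most three such covers, so $G-y$ consists of two disjoint edges. Then $d(xy)\ge\Delta-2>\Lambda$, which is impossible.

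Thus the components of $G$ are among the following.

| | $P_2$ | $P_3$ | $P_4,C_3$ | $P_5$ | $C_4$ | $P_6$ | $C_5$ | $P_7$ | $C_6$ |
|---|---|---|---|---|---|---|---|---|---|
| minimum cover size | 1 | 1 | 2 | 2 | 2 | 3 | 3 | 3 | 3 |
| number of minimum covers | 2 | 1 | 3 | 1 | 2 | 4 | 5 | 1 | 2 |

The unions with minimum cover size 3 and at least five minimum covers are $3P_2$, $P_4\cup P_2$, $C_3\cup P_2$ and $C_5$. Only $C_5$ has at least five edges. So $H$ consists of five edges through $x$ and the five minimum covers of $C_5$. This is $\mathcal D$. ∎

## 3. Proof of Theorem 2(b)

We first show that a counterexample has small pair degrees. A second-moment estimate then gives a contradiction.

### 3.1. Normalization

Suppose that $H$ is not the plane and some weighting has $3W-7\Delta\ge11$. Choose $w\in[0,1]^H$ maximizing $3W-7\Delta$, and delete the edges of weight zero. Then *every edge misses some vertex of degree $\Delta$*, since otherwise slightly decreasing its weight would increase $3W-7\Delta$.

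Now scale the weights down so that $3W-7\Delta=11$. By Theorem F, $\theta:=3\Delta-W\ge0$. We have
$$W=\frac{33+7\theta}2,\qquad \kappa:=W-2\Delta=\frac{11+\theta}2,\qquad \Delta=\kappa+\theta .$$
Let $D\le\Lambda$ be the maximum of $d$ over triples. Summing degrees over a pair $Q$ or a triple $T$ gives
$$e(Q)\ge\kappa+d(Q),\tag{1}$$
$$\sum_{F\in H}w(F)\,(|F\cap T|-1)_+\le\theta+e(T).\tag{2}$$
An edge disjoint from $T$ contains the fourth vertex of every edge through $T$. Therefore
$$T\text{ lies in at least }2,3,4,5\text{ edges}\ \Longrightarrow\ e(T)\le\Lambda,\ D,\ 1,\ 0\text{ respectively.}\tag{3}$$

Take $T$ with $d(T)=D$. By (2), $2D\le\theta+e(T)$. A vertex of degree $\Delta$ outside $T$ gives $\Delta\le3\Lambda+e(T)$. Together with (3), these yield
$$\begin{aligned}
D>2&\ \Longrightarrow\ \theta\ge D,\\
D>3&\ \Longrightarrow\ \kappa\ge D+5\ \text{ and }\ \Lambda\ge D+1,\\
D>4&\ \Longrightarrow\ \kappa\ge D+\tfrac{11}2\ \text{ and }\ \Lambda\ge D+\tfrac{11}6.
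\end{aligned}\tag{4}$$

The *link* of a pair $R$ is the graph $\{yz:R\cup\{y,z\}\in H\}$. If it contains a 4-cycle, then every edge disjoint from $R$ contains a diagonal of that cycle. So by (1),
$$\text{the link of }R\text{ contains }C_4\ \Longrightarrow\ \kappa+d(R)\le2\Lambda.\tag{5}$$

### 3.2. Pair degrees are small

**Lemma 3.** We have $\Lambda\le3$. If $\theta\le1$, then $\Lambda\le5/2$.

**Proof.** Suppose not. Then $\Lambda>5/2$, and $\Lambda>3$ if $\theta>1$. By (4) it follows that $\Lambda>D$.

Fix a pair $Q$ with $d(Q)=\Lambda$ and let $G$ be its link. Then $G$ has at least $\Lambda$ edges, and it is not a star because $\Lambda>D$. Degrees in $G$ are unweighted, and $N(x)$ is the neighbourhood of $x$ in $G$.

Let $H'$ consist of the edges of $H$ disjoint from $Q$, and let $h$ be its weight. By (1),
$$h\ge\kappa+\Lambda>8.\tag{6}$$
Write $h(x\bar y)$ for the weight of the members of $H'$ that contain $x$ and avoid $y$, and similarly for other patterns. Every member of $H'$ covers $G$. In particular,
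$$\text{a triple that does not cover }G\text{ lies in at most two members of }H'.\tag{7}$$

**Claim.** *If $G$ has three disjoint edges, then $\Lambda>3$ and $h>9$.*

Regard the eight triples that pick one vertex from each of these edges as the vertices of a cube. Assign each member of $H'$ to one such triple that it contains, and let $h_T$ be the weight assigned to $T$.

Suppose $\theta+\Lambda\le4$. If $h_T>1$, then (2) and (3) give $2h_T+\sum_{T'\sim T}h_{T'}\le4$, where the sum is over the three neighbours of $T$ in the cube. So $h_T\le2$, and hence
$$3(h_T-1)\le\sum_{T'\sim T}(1-h_{T'}).$$
Summing over all $T$ with $h_T>1$ gives $\sum_T(h_T-1)_+\le\sum_T(1-h_T)_+$. This says $h\le8$, contrary to (6).

Thus $\theta+\Lambda>4$. This gives $\Lambda>3$ also when $\theta\le1$, and $h\ge\frac{11}2+\frac{\theta+\Lambda}2+\frac\Lambda2>9$. The claim is proved.

If $G$ is a matching, it has at least three edges, and hence at least four by the claim. The members of $H'$ are then among the 16 transversals of four disjoint edges. These form eight disjoint pairs, so $h\le8$, contrary to (6).

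So $G$ has maximum degree $a\ge2$. For a vertex $x$ of degree $a$, put $\alpha=h(\bar x)$. The members counted by $\alpha$ contain $N(x)$. Thus $\alpha\le\Lambda$ always, $\alpha\le D$ if $a\ge3$, and $\alpha\le1$ if $a\ge4$. Also
$$h(x)\ge\kappa+\Lambda-\alpha\ge\kappa.\tag{8}$$

**Case 1: $G-x$ is a matching for every $x$ of degree $a$.**

Fix such an $x$, and let $G-x$ have $j$ edges. Then $1\le j\le3$, because $G$ is not a star and $h(x)>0$. Also $\Lambda\le a+j$. From $\Delta\ge d(Q\cup\{x\})+h(x)$ and (8) we get
$$\theta\ge2\Lambda-j-\alpha.\tag{9}$$
Let $yy'$ be an edge of $G-x$, chosen with $xy\in G$ if possible. Then $h(x)\le h(xy)+h(xy')\le2\Lambda$. If $xy\in G$, then $h(xy)\le\Lambda-w(Q\cup\{x,y\})<\Lambda$. Therefore
$$\kappa\le\Lambda+\alpha,\quad\text{strictly if }xy\in G.\tag{10}$$
Since $2\kappa=11+\theta$, (9) and (10) give $3\alpha\ge11-j$. Hence $\alpha>2$ and $a\le3$.

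If $j=1$, then $\alpha>3$. But $a=2$ gives $\alpha\le\Lambda\le3$. And $a=3$ gives $\Lambda\le4$, so $\alpha\le D\le3$ by (4). Hence $j\ge2$.

Let $zz'$ be a second edge of $G-x$. Assign each member of $H'$ through $x$ to one of the triples $xyz,\ xyz',\ xy'z',\ xy'z$ that it contains. Let $h_1,\dots,h_4$ be the assigned weights in cyclic order, starting with the largest. By (8), $h_1>1$. So (2) and (3) give
$$h(x)\le 2h_1+h_2+h_4\le\theta+\Lambda .$$
If $h_1>h_3$, the first inequality is strict. If $h_1=h_3$, we may take the first triple to contain $y$. When $xy\in G$, the edge $Q\cup\{x,y\}$ then makes a further positive contribution to (2). Thus
$$h(x)\le\theta+\Lambda,\quad\text{strictly if }xy\in G.\tag{11}$$
In particular, (8) gives $\alpha\ge\kappa-\theta=(11-\theta)/2$.

*Suppose $a=3$.* Then $\alpha\le D$. We have $\kappa\ge\alpha+5$: this follows from (4) if $D>3$, and otherwise $\alpha\le3$ forces $\theta\ge5$ and $\kappa\ge8$. Since $\alpha>2$, the triple $N(x)$ covers $G$ by (7), so $xy\in G$. Now (10) gives $\Lambda>5$, whence $j=3$ and $h(x)\le2^3$. But (8) gives $h(x)>10$, a contradiction.

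*Suppose $a=2$.* Any two vertices of degree 2 are adjacent. So $G$ consists of one component $Z\in\{P_3,P_4,C_3\}$ and some isolated edges.

* Let $Z=P_3$. Since $\alpha>0$, we have $j=2$ and $\Lambda\le4$. Adding (10) to $\kappa-\theta\le\alpha$ gives $11\le\Lambda+2\alpha$, so $\alpha>3$. Thus all four possible members of $H'$ avoiding $x$ are present, and the link of $N(x)$ contains $C_4$. By (5), $\kappa+\alpha\le8$, a contradiction.

* Let $Z\in\{P_4,C_3\}$ and $j=2$. Then $G$ has four edges and $xy\in G$. So $w(Q\cup\{x,y\})\ge\Lambda-3$ and $h(xy)\le3$. Hence $\kappa\le h(x)\le3+\Lambda\le7$, that is, $\theta\le3$. But (11) gives $\kappa<\theta+4$, that is, $\theta>3$.

* Let $Z\in\{P_4,C_3\}$ and $j=3$. By the claim, $h>9$. Each member of $H'$ consists of one of the three covering pairs of $Z$ and one end of each of the two isolated edges. Some covering pair $R$ lies in members of total weight at least $h/3>3$, so its link contains $C_4$. By (5) and (6), $\kappa+(\kappa+\Lambda)/3\le2\Lambda$, that is, $22+2\theta\le5\Lambda$. Since $\Lambda\le5$, we get $\theta\le3/2$. But (9) gives $\Lambda\le\theta+3$, and so $\theta\ge7/3$.

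**Case 2: $G-x$ is not a matching for some $x$ of degree $a$.**

Let $y$ have maximum degree $b\ge2$ in $G-x$. Put $T=\{x\}\cup N(y)$, a set of size $b+1$, and $\beta=h(x\bar y)$. The members counted by $\beta$ contain $T$, so $\beta\le D$. As $h(xy)\le\Lambda$, (6) gives
$$\kappa\le\alpha+\beta.\tag{12}$$

*Suppose $a\ge3$.* Then $\kappa\le2D$. The three lines of (4) give in turn $D>3$, $D\ge5$ and $D\ge11/2$. So $\Lambda\ge22/3$ and $\alpha,\beta\ge\kappa-D>2$. It follows that $a=3$, that $b=2$, and by (7) that $T$ covers $G$. Then $G$ has at most $3+2+2<\Lambda$ edges, a contradiction.

*So $a=2$*, and $x,y$ are nonadjacent vertices of degree 2. We need two facts.

First, $\Lambda\le6$. Otherwise $G$ has at least seven edges, so no triple covers it. Every triple then lies in at most two members of $H'$, and every pair in at most four. So $h=h(xy)+\alpha+\beta\le4+4+2$, contrary to (6).

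Second, $G$ has no 4-cycle. Otherwise (5) gives $\kappa\le\Lambda\le6$. Then $\theta\le1$, so $D\le2$, and $G$ has an edge outside this component. Each member of $H'$ contains a diagonal of the cycle and an end of that edge. So $h\le4D\le8$, contrary to (6).

Put $\beta'=h(\bar xy)$ and $\gamma=h(\bar x\bar y)$, so that $\alpha=\beta'+\gamma$. By the symmetry between $x$ and $y$, assume $\beta\ge\beta'$.

Suppose $\beta\le2$. By (12), $\gamma\ge\kappa-4>1$. The members counted by $\gamma$ contain $U=N(x)\cup N(y)$, and $|U|\ge3$ as there is no 4-cycle. So $U$ is a triple lying in at least two edges. Applying (2) and (3) to $U$ gives
$$\theta+\Lambda\ge2\gamma+\beta+\beta'\ge2\kappa-4=\theta+7,$$
contrary to $\Lambda\le6$.

Hence $\beta>2$. By (7), $T$ covers $G$, so $G$ has at most six edges. By (3), $e(T)\le D$, and $e(T)\le1$ if $\beta>3$. Let $\eta\le\Lambda$ be the weight of the members of $H'$ that contain $x,y$ and miss $N(y)$. Applying (2) to $T$ gives
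$$h-\eta\le2\beta+\gamma+h(xy)-\eta\le\theta+e(T).\tag{13}$$
In particular $\kappa\le\theta+D$. If $D\le3$, this gives $\theta\ge5$ and $\kappa\ge8$. Together with (4), we obtain $\kappa\ge D+5$ in all cases.

By (12), $\Lambda\ge\kappa-\beta\ge5$, so $G$ has five or six edges. Moreover $h\ge2\kappa-\beta$ by (6), so (13) yields
$$\beta+\eta+e(T)\ge11.\tag{14}$$

One or two edges of $G$ avoid both $x$ and $y$, and each of them meets $N(y)$. If one lies inside $N(y)$, then $\eta=0$. Otherwise every member counted by $\eta$ contains their ends outside $N(y)$. When there are two such edges, these ends are distinct, as there is no 4-cycle.

* If $G$ has six edges, then $\eta\le1$. Also $\beta+e(T)\le D+3<9$. This contradicts (14).
* If $G$ has five edges, then $\eta\le D$ and $\Lambda=5$. So $\beta\ge\kappa-5\ge D$, and $\beta=D$. If $D\le3$, the left side of (14) is at most 9. If $D>3$, then $e(T)\le1$ and $D\le4$ by (4), so it is again at most 9.

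This proves Lemma 3. ∎

### 3.3. The second moment

For $E\in H$ define
$$\mu(E)=\sum_{F\in H}w(F)\binom{|E\cap F|-1}2=3w(E)+\sum_{F:\,|E\cap F|=3}w(F).$$

**Lemma 4.** For every edge $E$,
$$\mu(E)\le\begin{cases}13/4+\theta/2&\text{if }\theta\le1,\\ \min\{5,\max\{4,2+\theta\}\}&\text{if }\theta>1.\end{cases}$$

**Proof.** Write $E=\{1,2,3,4\}$. Let $n_i$ be the weight of the edges other than $E$ that contain $E\setminus\{i\}$. If all $n_i$ vanish, then $\mu(E)\le3$.

Suppose exactly one $n_i$ is positive, and put $T=E\setminus\{i\}$. Then $\mu(E)\le2+d(T)$. If $\theta\le1$, then (2), (3) and Lemma 3 give $2d(T)\le\theta+5/2$. If $\theta>1$, use $d(T)\le D\le\min\{3,\max\{2,\theta\}\}$, which follows from (4) and Lemma 3.

Finally suppose $n_1,n_2>0$. An edge disjoint from $\{3,4\}$ misses $\{2,3,4\}$, misses $\{1,3,4\}$, or meets $E$ in exactly $\{1,2\}$. By (1) and (3),
$$\kappa+w(E)+n_1+n_2\le e(\{3,4\})\le2\Lambda+\big(\Lambda-w(E)-n_3-n_4\big).$$
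Thus $\mu(E)\le3\Lambda+1-\kappa$. By Lemma 3, this is at most 3 if $\theta\le1$, and at most 4 if $\theta>1$. ∎

**Lemma 5.** Some edge $E$ satisfies
$$\mu(E)\ge\Phi(\theta):=\min\Big\{\frac{341+59\theta}{98},\ \frac{198+23\theta}{49}\Big\}.$$

**Proof.** The identity $\binom{t-1}2=1-t+\binom t2$ gives
$$\sum_Ew(E)\mu(E)=W^2-\sum_xd(x)^2+\sum_{\{x,y\}}d(xy)^2.\tag{15}$$
Put $f_x=d(x)/\Delta\in[0,1]$, $s_E=\sum_{x\in E}f_x$ and $c=2\Delta/7$. Summing $d(xy)^2\ge2cf_xf_y\,d(xy)-c^2f_x^2f_y^2$ over all pairs gives
$$\sum_{\{x,y\}}d(xy)^2\ge2c\sum_Ew(E)\sum_{\{x,y\}\subset E}f_xf_y-\frac{c^2}2\Big(\sum_xf_x^2\Big)^2+\frac{c^2}2\sum_xf_x^4 .$$
We have $\sum_xd(x)^2=\Delta\sum_Ew(E)s_E$. By Cauchy–Schwarz, and by $f^3\ge2f^2-f$ for $f\ge0$,
$$\Big(\sum_xf_x^2\Big)^2\le\frac W{\Delta^2}\sum_Ew(E)s_E^2,\qquad \sum_xf_x^4\ge\frac1\Delta\sum_Ew(E)\sum_{x\in E}(2f_x^2-f_x).$$
So (15) is at least $\sum_Ew(E)\psi\big((f_x)_{x\in E}\big)$, where, with $s=f_1+\dots+f_4$,
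$$\psi(f_1,\dots,f_4)=W-\Delta s+\frac{4\Delta}7\sum_{i<j}f_if_j-\frac{2W}{49}s^2+\frac{2\Delta}{49}\sum_i(2f_i^2-f_i).$$

The coefficient of $f_i^2$ is $-2\kappa/49<0$. Thus $\psi$ is concave in each variable separately, and its minimum on $[0,1]^4$ is attained on $\{0,1\}^4$. There
$$49\psi=(49-2s^2)W+(14s^2-61s)\Delta .$$
For $s=0,1,2,3,4$ this equals, respectively,
$$808.5+171.5\theta,\quad 517+94\theta,\quad 313.5+44.5\theta,\quad 198+23\theta,\quad 170.5+29.5\theta .$$
Hence the weighted average of $\mu$ is at least $\Phi(\theta)$. ∎

We have $\Phi(\theta)>13/4+\theta/2$ on $[0,1]$. Also $\Phi$ is increasing and concave, with $\Phi(1)=200/49>4$ and $\Phi(3)=259/49>5$. So $\Phi(\theta)$ exceeds the bound of Lemma 4 for every $\theta\ge0$. This contradiction proves Theorem 2(b). ∎

## 4. Proof of Theorem 1

### 4.1. Two known tools

**Lemma 6.** For every $r\ge3$ there are $J$ and $c$ with the following property. Let $k\ge r$ and $n\ge3k$, and let $\mathcal F\subseteq\binom{[n]}k$ be intersecting. Then there is a possibly empty intersecting family $\mathcal B$ of nonempty sets of size at most $r$, spanning at most $J$ points, such that all but at most $c\binom{n-r-1}{k-r-1}$ members of $\mathcal F$ contain a member of $\mathcal B$.

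**Proof.** It suffices to prove this without the size restriction on the members of $\mathcal B$. Indeed, there are at most $2^J$ members of size greater than $r$, and each lies in at most $\binom{n-r-1}{k-r-1}$ sets of size $k$.

Without that restriction, and for $k$ larger than a constant $j(r)$, the statement is the junta theorem of Dinur and Friedgut [6]; see also [7, Section 2].

For $k\le j(r)$, start with $\mathcal F$. Whenever the current family contains a sunflower with $k+1$ petals, replace those sets by their kernel. The kernel meets every member, so the family stays intersecting. When the process stops, the Erdős–Rado sunflower lemma bounds the size of the family in terms of $j(r)$. Every member of $\mathcal F$ contains a member of the final family. ∎

The next lemma is essentially [5, Lemma 2.4]. We include the proof to cover the boundary cases.

**Lemma 7.** Let $m\ge a+\max(b,t)$, and let $\mathcal P\subseteq\binom{[m]}a$ and $\mathcal Q\subseteq\binom{[m]}b$ be cross-intersecting. If $|\mathcal P|>\binom ma-\binom{m-t}a$, then
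$$|\mathcal Q|\le\frac{\binom{m-t}{b-t}}{\binom{m-t}a}\Big(\binom ma-|\mathcal P|\Big).$$

**Proof.** If $ab=0$, then $\mathcal Q$ is empty. Otherwise, by Hilton's form of the Kruskal–Katona theorem, we may replace both families by lexicographic initial segments of the same sizes. Then $\mathcal P$ contains all $a$-sets meeting $[t]$, so every member of $\mathcal Q$ contains $[t]$. If $b<t$, we are done.

If $b\ge t$, choose uniformly a pair of disjoint sets $A,B\subseteq[m]\setminus[t]$ of sizes $a$ and $b-t$. The events $A\in\mathcal P$ and $B\cup[t]\in\mathcal Q$ are mutually exclusive, which gives the inequality. ∎

### 4.2. Finding the plane

Put
$$\lambda=v-rC\in(0,v),\qquad \varepsilon=\frac k{\lambda n}\le\frac1{K_q},\qquad L=\binom{n-r}{k-r}.$$
All implied constants below depend only on $q$, and $K_q$ is taken sufficiently large. Note that
$$\binom{n-r-1}{k-r-1}\le\varepsilon\lambda L,\qquad \binom{n-v}{k-r}\ge(1-O(\varepsilon))L .$$

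A plane has $vq^2$ point sets of size $r+1$ that contain a line, and each point lies in $(r+1)q^2$ of them. In a family between $\mathcal A_\Pi$ and $\mathcal A_\Pi^+$, the points outside $\Pi$ have degree $O(\varepsilon)L$, so the maximum degree is attained in $\Pi$. It follows that the plane families listed in Theorem 1 have $d_C=M$. Also $d_{3/2}(\mathcal D)=5/2=M$ in the exceptional case.

Now let $\mathcal F$ be intersecting with $d_C(\mathcal F)\ge M$, and take $\mathcal B$ from Lemma 6. Assign each $F\in\mathcal F$ that contains a member of $\mathcal B$ to one such member. Let $w(B)L$ be the number of sets assigned to $B$. These weights are *admissible*, meaning that $w\ge0$ and $w(B)\le1$ whenever $|B|=r$.

Let $W$ and $\Delta$ refer to these weights. Since $|\mathcal F|\le(W+c\varepsilon\lambda)L$ and $\Delta(\mathcal F)\ge\Delta L$, we have
$$W-C\Delta\ge(1-O(\varepsilon))\lambda.\tag{16}$$

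Call a family *special* if it is a plane of order $q$, or if $q=2$ and it is $\mathcal D$. We show that $\mathcal B$ is special.

Suppose it is not, and consider any admissible weighting of $\mathcal B$. Replace each $B$ with $|B|<r$ by $\lceil w(B)\rceil+1$ sets of size $r$, each obtained by adding its own new vertices to $B$. Divide $w(B)$ equally among them. The result is an intersecting weighted $r$-graph with the same $W$ and $\Delta$. It is not special, because a special family has no vertex lying in just one edge. Theorem 2 for $q\le3$, and Theorem F for $q\ge4$, now give
$$W-c_q\Delta<v-rc_q .$$

Maximizing the left side over admissible weightings of $\mathcal B$ is a linear program with bounded objective, so the maximum is attained. Up to isomorphism there are only finitely many families $\mathcal B$ on at most $J$ points. Hence there is $\delta=\delta(q)>0$ such that
$$W-C\Delta\le(1-\delta)(v-rC)$$
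holds at $C=c_q$. It also holds at $C=v/r$, by Theorem F. By linearity it holds for every $C$ in between. This contradicts (16) when $K_q$ is large, so $\mathcal B$ is special.

### 4.3. The exact bound

Let $X$ be the point set of $\mathcal B$, and put $u=|X|$ and $\sigma=1-Cr/u$. Averaging degrees over $X$ gives $W-C\Delta\le\sigma W$. For a plane, $\sigma|\mathcal B|=\lambda$. For $\mathcal D$, we have $\sigma|\mathcal B|=10-5C\le7-3C=\lambda$. So (16) gives $\sigma>0$ and
$$(1-O(\varepsilon))\lambda\le\sigma W\le\sigma|\mathcal B|\le\lambda.\tag{17}$$
In particular, $w(B)\ge1-O(\varepsilon)$ for every $B\in\mathcal B$.

For $S\subseteq X$ let $\mathcal F_S=\{F\setminus X:F\in\mathcal F,\ F\cap X=S\}$. Averaging the degrees of $\mathcal F$ over $X$ gives
$$d_C(\mathcal F)\le\sum_{S\subseteq X}\Big(1-\frac{C|S|}u\Big)|\mathcal F_S|,\tag{18}$$
with equality only if all points of $X$ have the same degree.

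Put $m=n-u$, $a=k-r$ and
$$Y=\sum_{B\in\mathcal B}\Big(\binom ma-|\mathcal F_B|\Big)\ge0.$$
For $B\in\mathcal B$,
$$|\mathcal F_B|\ge w(B)L-u\binom{n-r-1}{k-r-1}\ge\frac12\binom ma>\binom ma-\binom{m-r-1}a .$$
If $S\cap B=\emptyset$, then $\mathcal F_B$ and $\mathcal F_S$ are cross-intersecting. Apply Lemma 7 with $t=r+1$ and $b=k-|S|$. As $b-t\le a-1$, the ratio of binomial coefficients there is $O(k/n)$. Thus
$$|\mathcal F_S|\le O(\varepsilon\lambda)\,Y\quad\text{whenever $S$ does not cover }\mathcal B.\tag{19}$$
By (17), $\lambda=O(\sigma)$. So the sets that do not cover $\mathcal B$ contribute at most $\sigma Y/2$ to (18) in total. Therefore
$$d_C(\mathcal F)\le\sigma|\mathcal B|\binom ma-\frac{\sigma Y}2+\sum_{\substack{S\text{ covers }\mathcal B\\ S\notin\mathcal B}}\Big(1-\frac{C|S|}u\Big)|\mathcal F_S|.\tag{20}$$

**Suppose $\mathcal B=\mathcal D$.** Each $S$ in the last sum has $|S|\ge4$, so that sum is nonpositive. Hence
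$$d_C(\mathcal F)\le(10-5C)\Big[\binom{n-7}{k-3}+\binom{n-7}{k-4}\Big]-\frac{\sigma Y}2 .$$
By (17), $10-5C\ge\frac9{10}(7-3C)$. So $C\le37/23<18/11$, and $10-5C<28-16C$. Comparing with $M$ forces $C=3/2$, $k=3$ and $Y=0$. Then $\mathcal F\supseteq\mathcal D$, and so $\mathcal F=\mathcal D$.

**Suppose $\mathcal B$ is a plane $\Pi$.** By Bruen's theorem [1], a cover of $\Pi$ containing no line has at least $q+\sqrt q+1>r+1$ points. So each $S$ in the last sum of (20) either is a line plus one point or has size at least $r+2$. In the latter case its coefficient is negative, since $c_q(r+2)>v$. It follows that
$$d_C(\mathcal F)\le M-\frac{\sigma Y}2 .$$

Thus $d_C(\mathcal F)=M$ and $Y=0$. By (19), $\mathcal F_S$ is empty whenever $S$ is not a cover. Equality also forces $\mathcal F_S$ to be empty for covers with a negative coefficient, and complete for covers with a positive coefficient. Finally, equality holds in (18), so all points of $\Pi$ have the same degree. These conditions give exactly the families listed in Theorem 1. ∎

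## 5. Remarks

**The order of the threshold.** Let $q\in\{2,3\}$ and $k\ge r+1$. Let $\Pi'$ be the plane of order $q+1$, with $v'$ points. When $n/k$ is large,
$$d_C(\mathcal A_{\Pi'})=\big(v'-(r+1)C\big)\binom{n-v'}{k-r-1}=\Omega(k/n)\binom{n-v}{k-r},$$
uniformly for $C<v/r$. For small $\lambda=v-rC$ we have $M=\lambda\binom{n-v}{k-r}$. So for a sufficiently small constant $c'>0$ and all sufficiently small $\lambda$, the formula of Theorem 1 fails at $n=\lfloor c'k/\lambda\rfloor$. We have not computed the constants $K_q$.

**Maximum degree.** Frankl and Wang [4] conjectured that an intersecting family with $|\mathcal F|>\binom{n-3}{k-3}$ and $n>100k$ has $\Delta(\mathcal F)\ge\frac37|\mathcal F|$. It is shown in [12] that this linear threshold does not suffice. Theorem 1 at $C=7/3$ gives the sharp additive error in a linear range. For $k\ge4$ and $n\ge K_3k$, every intersecting family satisfies
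$$\Delta(\mathcal F)\ge\frac37|\mathcal F|-\frac{11}7\binom{n-13}{k-4}-\frac{36}7\binom{n-13}{k-5}.$$

**What remains.** The first interval above $3/2$ not covered by Theorem 1 is $13/4\le C<4$.

## References

1. A. Bruen, Baer subplanes and blocking sets, *Bull. Amer. Math. Soc.* 76 (1970), 342–344.
2. Z. Füredi, Maximum degree and fractional matchings in uniform hypergraphs, *Combinatorica* 1 (1981), 155–162.
3. P. Frankl and Z. Füredi, Finite projective spaces and intersecting hypergraphs, *Combinatorica* 6 (1986), 335–354.
4. P. Frankl and J. Wang, Improved bounds on the maximum diversity of intersecting families, *European J. Combin.* (2024), 103885; arXiv:2304.11089.
5. P. Frankl and J. Wang, On the $C$-diversity of intersecting $k$-graphs, *European J. Combin.* 130 (2025), 104199; arXiv:2308.14028.
6. I. Dinur and E. Friedgut, Intersecting families are essentially contained in juntas, *Combin. Probab. Comput.* 18 (2009), 107–122.
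7. A. Kupavskii, Diversity of uniform intersecting families, *European J. Combin.* 74 (2018), 39–47; arXiv:1709.02829.
8. A. Kupavskii, Structure and properties of large intersecting families, arXiv:1810.00920.
9. N. Lemons and C. Palmer, The unbalance of set systems, *Graphs Combin.* 24 (2008), 361–365.
10. V. Magnan, C. Palmer and R. Wood, A generalization of diversity for intersecting families, arXiv:2306.00384.
11. *Maximum diversity of intersecting families*, arXiv:2612.08871.
12. *Thresholds for the Frankl–Wang 3/7 conjecture on maximum-degree ratios*, arXiv:2607.02589.

The full texts of [11] and [12] were not available to us. No proof above depends on them.
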